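\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Nilpotency in instanton homology over any field, and the\\ framed instanton homology of circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, over every field, the nilpotency degree of $u^2-64$ on the instanton homology of a surface times a circle. In odd characteristic it depends on the tangent numbers. Over the complex numbers we find the entire Jordan form. We also compute the $\Z/4$-graded framed instanton homology of a surface times a circle for the trivial bundle, and show that the framed instanton homology of a circle bundle over a surface never has odd torsion.
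\end{abstract}

\section{Introduction}

Let $Y$ be a closed, oriented and connected 3-manifold, and let $w\to Y$ be a Hermitian line bundle of odd degree on some closed oriented surface $\Sigma\subset Y$ of genus $g\geqslant 1$. To such a pair Floer \cite{floer} attached a relatively $\Z/8$-graded group $I(Y)_w$, which carries an endomorphism $u$ of degree four. Fr{\o}yshov \cite[\S 6]{froyshov} showed that $u^2-64$ is nilpotent. He bounded its nilpotency degree by the one for $\Sigma\times S^1$, with $w$ dual to the circle factor.

Chen and Scaduto \cite{cs} proved two theorems about this universal example. Both use complex coefficients and the ring structure found by Mu\~noz \cite{munoz}. The first says that the nilpotency degree is $2\lceil g/2\rceil-1$. The second computes the framed instanton homology for the same bundle $w$. We extend the first theorem to all fields, and the second to all bundles and all fields of characteristic other than two.

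Define the \emph{tangent numbers} $T_g$ by $\tan z=\sum T_g z^g/g!$. They vanish for even $g$, and for odd $g$ they are $1,2,16,272,7936,353792,\ldots$

\begin{theorem}\label{thm:nil}
Let $\F$ be a field, and let $n_g(\F)$ be the least $n\geqslant 1$ such that $(u^2-64)^n=0$ on $I(\Sigma\times S^1;\F)_w$. Then
\[
n_g(\F)=\begin{cases}
g & \text{if $\operatorname{char}\F\neq 2$ and $T_g\neq 0$ in $\F$,}\\
g-1 & \text{if $\operatorname{char}\F\neq 2$ and $T_g=0$ in $\F$,}\\
\lceil g/4\rceil & \text{if $\operatorname{char}\F=2$.}
\end{cases}
\]
\end{theorem}

\noindent Thus the dependence on the parity of $g$ in \cite{cs} reflects the fact that the tangent is an odd function. The complex formula can fail in odd characteristic, for example when $(g,\operatorname{char}\F)$ is $(7,17)$, $(9,31)$ or $(11,691)$. In characteristic two we build on a theorem of Scaduto and Stoffregen \cite{ss} about singular cohomology. The instanton relation that we prove in that case was checked by Scaduto \cite{scaduto-lattices} for $g\leqslant 128$, modulo the class $\gamma$ of Section \ref{sec:singular}.

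The two theorems of \cite{cs} give the size of the largest Jordan block of $u^2-64$ and the number of blocks. Our second result gives all the blocks. Write $I(\Sigma\times S^1)'_w$ for the $\Z/4$-graded quotient of $I(\Sigma\times S^1)_w$ by the degree four involution associated to $\Sigma$. Over $\C$ it is the sum of the generalized eigenspaces $V_r$, $|r|<g$, of the operator $2\mu(\Sigma)$. The eigenvalue on $V_r$ is $4r$ for odd $r$ and $4r\ii$ for even $r$, where $\ii=\sqrt{-1}$. Let $\Lambda^k_0H$ be the primitive part of $\Lambda^kH^1(\Sigma;\C)$.

\begin{theorem}\label{thm:jordan}
In the $\Sp(2g,\Z)$-decomposition $V_r=\bigoplus_{k<g-|r|}\Lambda_0^kH\otimes R_{g-k,r}$, the sizes of the Jordan blocks of $u^2-64$ on $R_{n,r}$ are the positive terms of the sequence
\[
\begin{array}{ll}
n-|r|,\;\; n-|r|-2,\;\; n-|r|-4,\;\;\ldots & \quad\text{if $r\neq 0$ or $n$ is odd,}\\[1mm]
n-1,\;\; n-1,\;\; n-5,\;\; n-5,\;\; n-9,\;\; n-9,\;\;\ldots & \quad\text{if $r=0$ and $n$ is even.}
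\end{array}
\]
\end{theorem}

\noindent For $r\neq 0$ there are therefore $\binom{2g}{g-|r|-\ell}$ blocks of size $\ell$ on $V_r$. This is the pattern of a Lefschetz operator on the cohomology of the symmetric product $\mathrm{Sym}^{g-1-|r|}\Sigma$. Mu\~noz compared $V_r$ with that cohomology in \cite{munoz,munoz-higher}, and the dimensions of the $R_{n,r}$ go back to his work. On $V_0$ the pattern is different, as every block has odd size.

Both theorems have consequences for arbitrary 3-manifolds.

\begin{corollary}\label{cor:general}
Suppose $w$ has odd degree on a surface $\Sigma\subset Y$ of genus $g\geqslant 1$. Then $(u^2-64)^{n_g(\F)}=0$ on $I(Y;\F)_w$. Over $\C$, we have $(u^2-64)^{g-r}=0$ on each generalized eigenspace of $\mu(\Sigma)$ whose eigenvalue has modulus $2r$, where $0<r<g$.
\end{corollary}

Our third result concerns the framed instanton homology $I^\#(Y)_w$ of Kronheimer and Mrowka \cite{km-knot}. It is defined for every $w$, and it has an absolute $\Z/4$-grading when $w$ is trivial \cite{scaduto}. For $w$ dual to the circle factor, \cite[Thm. 2]{cs} gives
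\begin{equation}\label{eq:cs}
\dim I^\#(\Sigma\times S^1;\C)_w=2(g+1)\binom{2g}{g}-4^g-2^g.
\end{equation}
The method of \cite{cs} does not apply to the trivial bundle, which has reducible flat connections. Li and Ye \cite{ly} later found the complex dimension of $I^\#$ for circle bundles of non-zero Euler number. Their surgery formula does not cover Euler number zero. Set
\[
\tau_g=\binom{2g}{g-1}-\binom{2g}{g-3}+\binom{2g}{g-5}-\cdots.
\]

\begin{theorem}\label{thm:framed}
For every oriented circle bundle $Y$ over $\Sigma$ and every $w$, the $\Z[1/2]$-module $I^\#(Y;\Z[1/2])_w$ is free. For $Y=\Sigma\times S^1$ and $w$ trivial, its rank is
\[
2(g+1)\binom{2g}{g}-4^g+2^g,
\]
and its betti numbers in the absolute $\Z/4$-grading are
\begin{align*}
b_g=b_{g+1}&=\frac{g+1}{2}\binom{2g}{g}-4^{g-1}-2^{g-2}-\frac{\tau_g}{2},\\
b_{g+2}=b_{g+3}&=\frac{g+1}{2}\binom{2g}{g}-4^{g-1}+3\cdot 2^{g-2}+\frac{\tau_g}{2}.
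\end{align*}
\end{theorem}

\noindent Some values appear in Table \ref{table}. The ranks for all other pairs $(Y,w)$ are given in Propositions \ref{prop:ranks} and \ref{prop:other}.

\begin{table}[h]
\centering
\caption{Betti numbers of $I^\#(\Sigma\times S^1)$ for the trivial bundle}\label{table}
\medskip
\begin{tabular}{r|cccccc}
\toprule
genus $g$ & 1 & 2 & 3 & 4 & 5 & 6\\
\midrule
$b_g=b_{g+1}$ & 0 & 2 & 15 & 83 & 409 & 1,902\\
$b_{g+2}=b_{g+3}$ & 3 & 10 & 37 & 147 & 607 & 2,550\\
\midrule
Total rank & 6 & 24 & 104 & 460 & 2,032 & 8,904\\
\bottomrule
\end{tabular}
\end{table}

\medskip
\noindent\textbf{Further discussion.} The total rank in Theorem \ref{thm:framed} is the one predicted by the conjecture of Kronheimer and Mrowka \cite[Conj. 7.24]{km-sutures}, given the Heegaard Floer computations of Ozsv\'ath--Szab\'o \cite{os} and Jabuka--Mark \cite{jm}. A recent preprint on that conjecture compares the complex dimensions of the two sutured theories; its Theorem 3.2 does so for manifolds with $H_2=0$ \cite{sutured}. We make no use of such a comparison, and an equality of complex dimensions would give neither the gradings nor the absence of torsion.

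From \cite{os,jm,ly} we take the idea of treating circle bundles as surgeries on the Borromean knot and using the action of first homology. In place of a surgery formula we use Floer's exact triangle, duality, and connected sums of embedded surfaces. We do not determine the 2-torsion of $I^\#$, or the full Jordan form in positive characteristic.

\medskip
\noindent\textbf{Outline.} Section \ref{sec:singular} collects what we need about the singular cohomology of the moduli space of stable bundles. Section \ref{sec:ring} reviews Mu\~noz's ring and describes its integer lattice. Theorem \ref{thm:jordan} is proved in Section \ref{sec:jordan}, and Theorem \ref{thm:nil} in Section \ref{sec:nil}. Theorem \ref{thm:framed} is proved in Section \ref{sec:framed}, which can be read independently. An appendix explains the bundles and gradings in the exact triangle.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
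\section{The input from singular cohomology}\label{sec:singular}

Define $f_g:SU(2)^{2g}\to SU(2)$ by $f_g(A_1,B_1,\ldots,A_g,B_g)=\prod[A_i,B_i]$, and let $N^g=f_g^{-1}(-1)/SO(3)$. This is the moduli space of stable rank two bundles over $\Sigma$ with fixed odd determinant, a closed simply connected manifold of dimension $6g-6$. By \cite{ab} its integral cohomology is torsion-free, with Poincar\'e polynomial
\begin{equation}\label{eq:poincare}
\frac{(1+t^3)^{2g}-t^{2g}(1+t)^{2g}}{(1-t^2)(1-t^4)}.
\end{equation}
Its complex cohomology is generated by the integral classes $\alpha=2\mu(\Sigma)$, $\beta=-4\mu(\mathrm{pt})$ and $\psi_i=\mu(\gamma_i)$, of degrees $2$, $4$ and $3$. Here $\gamma_1,\ldots,\gamma_{2g}$ is a symplectic basis of $H_1(\Sigma)$. Put
\[
\sigma_i=\psi_i\psi_{i+g},\qquad \gamma=-2(\sigma_1+\cdots+\sigma_g).
\]
We use the following results, due respectively to Thaddeus \cite{thaddeus} and to Scaduto and Stoffregen \cite{ss}:
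\begin{gather}
\gamma^{g-1}[N^g]=\pm 2^{g-1}g!,\label{eq:thaddeus}\\
\alpha^{g-1}\neq 0\quad\text{and}\quad \alpha^g=0\quad\text{in } H^*(N^g;\F_2).\label{eq:ss}
\end{gather}
For $1\leqslant i\leqslant g$, let $N_i\subset N^g$ be the copy of $N^{g-1}$ on which $A_i=B_i=1$.

\begin{lemma}\label{lem:stable}
If $d\leqslant 2g-4$, then a non-zero class in $H^d(N^g;\F_2)$ has non-zero restriction to some $N_i$.
\end{lemma}

\begin{proof}
Let $\Omega_g$ be the space of pairs consisting of a point $x\in SU(2)^{2g}$ and a path in $SU(2)$ from $f_g(x)$ to $-1$. Let $\cB_g$ be its homotopy quotient by $SO(3)$. Holonomy gives an equivariant map to $\Omega_g$ from the space of connections modulo based gauge transformations, and this map is a homotopy equivalence. The flat connections go to the constant paths. The unstable strata of \cite{ab} have real codimension at least $2g$, so $H^d(\cB_g;\F_2)\cong H^d(N^g;\F_2)$ for $d\leqslant 2g-2$.

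Filter $\cB_g$ by the number of coordinates of $x$ that differ from $1$. The locus in $SU(2)^{2g}$ where these coordinates form a given set $S$ is equivariantly a sum of $|S|$ adjoint representations. At its center all coordinates are $\pm1$, and the fiber of $\Omega_g$ there is $\Omega_0$. By the Thom isomorphism, the resulting spectral sequence has
\[
E_1=\bigoplus_{S}H^{*-3|S|}(\cB_0;\F_2).
\]
The energy functional on $\Omega_0$ has critical orbits $SO(3)/SO(2)$ of indices $0,4,8,\ldots$. Hence $E_1$ has Poincar\'e series $(1+t^3)^{2g}/(1-t^2)(1-t^4)$. Comparison with \eqref{eq:poincare} shows that $E_1=E_\infty$ in total degrees at most $2g-2$.

For $d\leqslant 2g-4$ this description applies to both $N^g$ and $N_i$. On associated graded groups, restriction to $N_i$ is then the projection onto those summands for which $S$ involves neither $A_i$ nor $B_i$. The leading term of a non-zero class has a non-zero component for some $S$ with $3|S|\leqslant d$. As $|S|<g$, there is an index $i$ not involved in $S$.
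\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The instanton homology ring and its lattice}\label{sec:ring}

Let $\V_g=I(\Sigma\times S^1;\Z)'_w$, with the product given by $\Sigma$ times a pair of pants. The relative invariants of $\Sigma\times D^2$ define elements of $\V_g$ that we again call $\alpha,\beta,\psi_i,\sigma_i,\gamma$. The endomorphism $u$ is multiplication by $\beta$. Since $u^2-64$ preserves the $\Z/8$-grading, its nilpotency degree is unchanged on passing to the quotient by the involution.

\begin{theorem}[Mu\~noz \cite{munoz}]\label{thm:munoz}
There is a decomposition $\V_g\otimes\C=\bigoplus_{k}\Lambda_0^kH\otimes R_{g-k}$, where $R_n=\C[\alpha,\beta,\gamma]/J_n$. The ideal $J_n$ is generated by the polynomials $\zeta_k$ with $k\geqslant n$, which are defined by $\zeta_0=1$, $\zeta_k=0$ for $k<0$, and
\begin{equation}\label{eq:rec}
\zeta_{k+1}=\alpha\zeta_k+k^2\big(\beta+(-1)^k8\big)\zeta_{k-1}+2k(k-1)\gamma\zeta_{k-2}.
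\end{equation}
We have $\dim R_n=\binom{n+2}{3}$ and $\gamma J_n\subset J_{n+1}$. The ring $R_n$ is a product of local rings $R_{n,r}$ for $|r|<n$. The residues of $(\alpha,\beta,\gamma)$ in $R_{n,r}$ are $(4r,-8,0)$ for odd $r$ and $(4r\ii,8,0)$ for even $r$.
\end{theorem}

\noindent The substitution $(\alpha,\beta,\gamma)\mapsto(-\alpha,\beta,-\gamma)$ multiplies $\zeta_k$ by $(-1)^k$. It therefore defines an automorphism $\iota$ of $R_n$, which exchanges $R_{n,r}$ and $R_{n,-r}$.

Capping off with $\Sigma\times D^2$ gives a homomorphism $\langle\,\cdot\,\rangle:\V_g\to\Z$. By \cite[\S 3]{munoz} it vanishes on monomials of degree less than $6g-6$. In degree $6g-6$ it agrees up to sign with evaluation on $[N^g]$.

In \cite[\S 6]{scaduto-lattices} it is shown that $\V_g$ is torsion-free and that
\begin{equation}\label{eq:mod8}
\beta\equiv\alpha^2 \pmod{8\V_g}.
\end{equation}
That paper treats $\V_g$ as a deformation of $H^*(N^g;\Z)$. We need this in the following precise form. The proof is Mu\~noz's argument, carried out over the integers.

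\begin{lemma}\label{lem:lattice}
Each $\Z/4$-graded summand of $\V_g$ has a finite filtration $\cdots\subset F_{d-4}\subset F_d\subset\cdots$ with the following properties. Every monomial of degree $d$ in $\alpha,\beta,\psi_i$ lies in $F_d$, and there is an isomorphism $F_d/F_{d-4}\cong H^d(N^g;\Z)$ that sends each such monomial to the cohomology class of the same name.
\end{lemma}

\begin{proof}
For $g=1$ both groups are $\Z$, so let $g\geqslant2$. Modulo the involution, the critical set of the Chern--Simons functional is a Morse--Bott copy of $N^g$. This manifold is simply connected, has dimension at least six and has torsion-free homology. So it carries a perfect Morse function \cite{smale}, which extends to a function of the holonomies along loops in $\Sigma$. Perturb by a small multiple of this function, and then slightly more, away from the critical points, to achieve regularity. The Floer complex has rank $\dim H^*(N^g;\C)=\dim \V_g\otimes\C$, so its differential is zero.

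For a generator $p$, let $M(p)$ be the moduli space of instantons of energy near zero on $\Sigma\times D^2$, with a cylindrical end and limit $p$. With the appropriate sign convention, its dimension is the Morse index $|p|$. The other moduli spaces with limit $p$ have dimensions $|p|+4j$. They are empty for $j<0$, since their energy would be negative. Let $F_d$ be spanned by the generators of index $d,d-4,\ldots$. It then contains the monomials of degree $d$.

There is no bubbling in $M(p)$. Restricting to $\Sigma\times\{0\}$ and projecting to the nearby flat connection gives a map $M(p)\to N^g$. For $c\in H^d(N^g;\Z)$ and $|p|=d$, count the points of $M(p)$ that map to a generic cycle dual to $c$. These counts define an element $\Psi(c)\in F_d$. In the same way, a second copy of $\Sigma\times D^2$ assigns to $c'\in H^{6g-6-d}(N^g;\Z)$ a functional $\Psi'(c')$ on $\V_g$, supported on the generators of index $d$.

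The moduli space of energy zero on $\Sigma\times S^2$ is $N^g$. So the gluing theorem gives
\[
\Psi'(c')\big(\Psi(c)\big)=\pm(c\cup c')[N^g],
\]
with a sign depending only on $d$ and $g$. If $c$ is a monomial, the same holds with $\Psi(c)$ replaced by the corresponding monomial in $\V_g$. Let $c'$ run over a basis and apply Poincar\'e duality. We obtain a surjection $F_d/F_{d-4}\to H^d(N^g;\Z)$ with the required effect on monomials. It is bijective because the two groups are free of the same rank.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing the Jordan form}\label{sec:jordan}

In this section we prove Theorem \ref{thm:jordan}. Using $\iota$, we may assume that $0\leqslant r<n$. Write $R=R_{n,r}$, let $\m$ be its maximal ideal, and let $\gr R=\bigoplus\m^j/\m^{j+1}$. Put
\[
m=n-r,\qquad x=\beta-(-1)^r8,\qquad b=\beta+(-1)^r8,\qquad
\theta=\begin{cases}\gamma& r\text{ odd},\\ -\ii\gamma& r\text{ even}.\end{cases}
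\]
Then $x\in\m$ and $b$ is a unit, so $x$ has the same Jordan form as $xb=\beta^2-64$. Let $\cI_j$ be the space of polynomials $f(\theta)$ of degree at most $j$ such that $x^jf(\theta/x)$ is zero in $\gr^jR$. Note that $\cI_j\subset\cI_{j+1}$.

We describe these spaces using the Pad\'e approximants of the exponential. For $a,c\geqslant0$ define
\[
B_{a,c}(\theta)=[v^a]\,\frac{e^{\theta v}}{(1-v)^{c+1}}=\sum_{i=0}^a\binom{a+c-i}{c}\frac{\theta^i}{i!},
\]
where $[v^a]$ extracts a coefficient. This polynomial has degree exactly $a$. For $k\leqslant a+c$ we have $\sum_i(-1)^i\binom ki\binom{a+c-i}{c}=\binom{a+c-k}{a}$, which gives the classical congruence
\begin{equation}\label{eq:pade}
e^{-\theta}B_{a,c}(\theta)\equiv B_{c,a}(-\theta)\pmod{\theta^{a+c+1}}.
\end{equation}
Set $C_{a,c}=B_{a,c}$ if $r>0$, and $C_{a,c}(\theta)=B_{a,c}(\theta)+B_{c,a}(-\theta)$ if $r=0$. In either case
\begin{equation}\label{eq:pascal}
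C_{a,c}=C_{a-1,c}+C_{a,c-1}\qquad(a,c\geqslant1).
\end{equation}

The next lemma turns \eqref{eq:rec} into a differential equation, as Zagier \cite{zagier} did for singular cohomology. The solution involves an elliptic integral; compare the physical computation in \cite{lm}.

\begin{lemma}\label{lem:leading}
The algebra $R$ is generated by $x$ and $\theta$. Moreover:
\begin{enumerate}
\item[(i)] $C_{l,l+r}\in\cI_l$ if $2l+r\geqslant n$.
\item[(ii)] $C_{l,l+r-1}-C_{l-1,l+r}\in\cI_l$ if $2l+r-1\geqslant n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $\sum\zeta_kt^k/k!$ is a polynomial in $R[t]$ of degree less than $n$. Write it as $P+Q$, where $P$ consists of the terms with $k\equiv r\pmod2$. The recursion \eqref{eq:rec} says that
\[
(1-xt^2)P'-xtP=(\alpha+2\gamma t^2)Q,\qquad (1-bt^2)Q'-btQ=(\alpha+2\gamma t^2)P.
\]
Let $\kappa\in R$ be the square root of $-b$ with residue $4$ if $r$ is odd and $4\ii$ if $r$ is even. It is a polynomial in $x$. We have $\alpha/\kappa\equiv r$ modulo $\m$ and $4\gamma/\kappa\equiv\theta$ modulo $\m^2$. In the ring $R((t^{-1}))$ define, by binomial series,
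\[
s=(1-xt^2)^{1/2},\qquad y=\kappa t\,(1-b^{-1}t^{-2})^{1/2},\qquad \omega=\frac{\alpha+2\gamma t^2}{sy},\qquad f_\pm=sP\pm yQ.
\]
Here $s^{\pm1}$ are polynomials, because $x$ is nilpotent, and $y^2=1-bt^2$. The two equations become
\[
f_\pm'=\pm\omega f_\pm.
\]
Thus the polynomial $f_+f_-=s^2P^2-y^2Q^2$ is constant. Its value at $t=0$ is $\pm1$, so $f_+$ and $f_-$ are units.

Write $t\omega=\sum\omega_jt^{2j}$, so that $\omega_0\equiv r$ modulo $\m$ and $\omega_j\in\m^j$ for $j>0$. Let $S=\sum_{j\neq0}\omega_jt^{2j}/2j$. Its part of positive degree is nilpotent, so $e^S$ is defined. The unit $h=f_+e^{-S}$ satisfies $th'=\omega_0h$. Hence its coefficient of $t^k$ is killed by $k-\omega_0$, which is invertible unless $k=r$. It follows that
\[
\omega_0=r,\qquad f_\pm=c_\pm t^{\pm r}e^{\pm S}
\]
for units $c_\pm\in R$. The equation $\omega_0=r$ has the form $\alpha h_1(x)+\gamma h_2(x)=r\kappa$ with $h_1(0)=1$. This expresses $\alpha$ in terms of $x$ and $\gamma$, and proves the first assertion. Solving for $P$ and $Q$ gives
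\begin{equation}\label{eq:PQ}
2t^{-r}P=\frac{c_+e^S+c_-t^{-2r}e^{-S}}{(1-xt^2)^{1/2}},\qquad
2\kappa t^{1-r}Q=\frac{c_+e^S-c_-t^{-2r}e^{-S}}{(1-b^{-1}t^{-2})^{1/2}}.
\end{equation}
If $r=0$, then \eqref{eq:rec} gives $P\equiv1$ and $Q\equiv0$ modulo $\m$, so in that case $c_\pm\equiv1$ modulo $\m$.

We now take leading terms. The series $\sum a_jt^{2j}$ with $a_j\in\m^j$ for all $j\geqslant0$ form a subring of $R((t^{-1}))$. Define the \emph{symbol} of such a series to be $\sum_{j\geqslant0}[a_j]z^j\in(\gr R)[z]$, where $[a_j]$ is the class in $\gr^jR$. The symbol is a ring homomorphism. It kills $t^{-2}$ and turns $t\,d/dt$ into $2z\,d/dz$. Hence the symbol $\phi$ of $e^S$ is determined by
\[
2z\,\frac{d\phi}{dz}=\left(\frac{r+\theta z/2}{\sqrt{1-xz}}-r\right)\phi,\qquad\phi(0)=1.
\]
Substitute $z=4v(1-xv)$, so that $\sqrt{1-xz}=1-2xv$. The equation becomes $d\log\phi/dv=\theta+rx/(1-xv)$, and so $\phi=(1-xv)^{-r}e^{\theta v}$. Changing variables in a residue gives
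\[
4^l[z^l]\frac{\phi}{\sqrt{1-xz}}=[v^l]\frac{e^{\theta v}}{(1-xv)^{l+r+1}},\qquad
4^l[z^l]\,\phi=[v^l]\frac{(1-2xv)e^{\theta v}}{(1-xv)^{l+r+1}}.
\]
These are the homogenizations in degree $l$ of $B_{l,l+r}$ and of $B_{l,l+r-1}-B_{l-1,l+r}$.

If $r>0$, the terms of \eqref{eq:PQ} that involve $c_-$ have symbol zero. If $r=0$, the symbol of $e^{-S}$ is obtained from $\phi$ by replacing $\theta$ with $-\theta$. Finally, the coefficient of $t^{2l}$ vanishes in $t^{-r}P$ when $2l+r\geqslant n$, and in $t^{1-r}Q$ when $2l+r-1\geqslant n$. This gives (i) and (ii).
\end{proof}

\begin{lemma}\label{lem:graded}
For $0\leqslant j\leqslant m$, the polynomials $C_{a,n-a}$ with $m-j\leqslant a\leqslant j$ form a basis of $\cI_j$. In particular $\m^m=0$, and $\dim R=h(m)$, where $h(m)$ is the sum of the positive terms of $m,m-2,m-4,\ldots$.
\end{lemma}

\begin{proof}
We first show by induction on $j$ that $C_{a,c}\in\cI_j$ whenever $0\leqslant a\leqslant j$, $0\leqslant c\leqslant j+r$ and $a+c\geqslant n$. For $j=0$ there is nothing to prove. Lemma \ref{lem:leading} and \eqref{eq:pascal} settle the corner $(j,j+r)$ and its two neighbors. The other pairs with $a=j$ or $c=j+r$ follow in turn from
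\[
C_{j,c-1}=C_{j,c}-C_{j-1,c}\quad(c<j+r),\qquad C_{a-1,j+r}=C_{a,j+r}-C_{a,j+r-1}\quad(a<j),
\]
in which the subtracted terms lie in $\cI_{j-1}$.

The polynomials in the statement thus lie in $\cI_j$. For $r>0$ they are independent because their degrees differ. For $r=0$ their independence follows from the congruence
\begin{equation}\label{eq:zero}
C_{a,n-a}\equiv(1+e^{-\theta})B_{a,n-a}\pmod{\theta^{n+1}},
\end{equation}
which is a consequence of \eqref{eq:pade}. Hence $\dim\gr^jR\leqslant\min(j+1,m-j)$ for $j\leqslant m$. So $\m^m=0$ and $\dim R\leqslant h(m)$. On the other hand,
\[
\sum_{|r|<n}h(n-|r|)=\sum_{k=1}^n\big(h(k)+h(k-1)\big)=\sum_{k=1}^n\binom{k+1}{2}=\binom{n+2}{3}=\dim R_n.
\]
All of these inequalities are therefore equalities.
\end{proof}

The following observation lets us return from $\gr R$ to $R$.

\begin{lemma}\label{lem:strings}
Let $M\subset R$ be an $x$-invariant subspace, filtered by $M^j=M\cap\m^j$. Suppose that for some integer $d$ and some set $E$ of integers in $[0,d/2]$, the monomials $x^a\theta^j$ with $j\in E$ and $0\leqslant a\leqslant d-2j$ form a basis of $\gr M$. Then the Jordan blocks of $x$ on $M$ have sizes $d-2j+1$ for $j\in E$.
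\end{lemma}

\begin{proof}
The rank of $x^c$ on $M$ is at least its rank on $\gr M$, which is at least $\sum_{j\in E}\max(0,d-2j+1-c)$. For any $k$ it is at most $\dim M/M^k+\dim M^{k+c}$. This is the number of basis elements with degree outside the interval $[k,k+c-1]$. Choose $k$ so that the midpoint of this interval is within $1/2$ of $d/2$. Each interval $[j,d-j]$ then contains it or is contained in it, so the two bounds agree. The ranks of the powers of $x$ determine the Jordan form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
Suppose first that $r>0$. By Lemma \ref{lem:graded}, the space $\cI_j$ has a basis with degrees $m-j,\ldots,j$. Lemma \ref{lem:strings} therefore applies with $M=R$, $d=m-1$ and $E$ the set of all integers in $[0,d/2]$.

Now let $r=0$. Then $R=M_0\oplus M_1$, where $\iota$ acts on $M_e$ by $(-1)^e$, and $\gr M_e$ is spanned by the $x^a\theta^j$ with $j\equiv e\pmod 2$. Set
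\[
d_e=n-1\quad(n\text{ odd}),\qquad d_e=n-2+2e\quad(n\text{ even}).
\]
We claim that for $j\leqslant d_e/2$, the space $\cI_{d_e-j}$ contains no non-zero polynomial $f$ of parity $e$ and degree at most $j$.

Suppose that $f$ is such a polynomial. Let $\delta=n-1-d_e$ and $f^*(\theta)=\theta^\delta\bar f(-\theta)$, where the bar conjugates the coefficients. This is a polynomial, since $\delta=-1$ only when $f$ is odd. By Lemma \ref{lem:graded} and \eqref{eq:zero}, the series $f/(1+e^{-\theta})$ agrees modulo $\theta^{n+1}$ with a polynomial of degree at most $d_e-j$. Since $(d_e-j)+(j+\delta)=n-1$, we get
\begin{equation}\label{eq:vanish}
[\theta^n]\,\frac{ff^*}{1+e^{-\theta}}=0.
\end{equation}
With $\lambda$ running over $\pi,3\pi,5\pi,\ldots$, we have the partial fraction expansion
\[
\frac{1}{1+e^{-\theta}}=\frac12+\frac12\tanh\frac\theta2=\frac12+\sum_\lambda\frac{2\theta}{\theta^2+\lambda^2}.
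\]
Let $G$ be a polynomial of degree at most $n-1$ with the parity of $n-1$. Checking on monomials gives $[\theta^n]\,G/(1+e^{-\theta})=-2\sum_\lambda G(\ii\lambda)(\ii\lambda)^{-n-1}$. For $G=ff^*$ this equals
\[
-2\,\ii^{\delta-n-1}\sum_\lambda\lambda^{\delta-n-1}|f(\ii\lambda)|^2,
\]
which is not zero. This contradicts \eqref{eq:vanish} and proves the claim.

Since the spaces $\cI_j$ increase with $j$, the claim shows that the monomials $x^a\theta^j$ with $j\equiv e\pmod 2$ and $0\leqslant a\leqslant d_e-2j$ are independent in $\gr M_e$. Taking both values of $e$, the lengths $d_e-2j+1$ of these strings are the block sizes listed in the theorem. Their sum is $h(n)=\dim R$. So the monomials form a basis, and Lemma \ref{lem:strings} applies to $M_0$ and to $M_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The nilpotency degree over a field}\label{sec:nil}

As $\V_g$ is torsion-free, the instanton homology over $\F$ is $\V_g\otimes\F$. Thus $n_g(\F)$ is the nilpotency degree of the element $\beta^2-64$ of this ring. Away from characteristic two we determine it from two exact computations.

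\begin{lemma}\label{lem:tangent}
In $\V_g$ we have $(\beta^2-64)^g=0$ and
\[
(\beta^2-64)^{g-1}=16^{g-1}\,T_g\,\sigma_1\cdots\sigma_{g-1},\qquad\langle\sigma_1\cdots\sigma_{g-1}\rangle=\pm1.
\]
\end{lemma}

\begin{proof}
We compute in $R_g\subset\V_g\otimes\C$. Lemma \ref{lem:graded} gives the first relation. It also shows that $(\beta^2-64)^{g-1}$ and $\gamma^{g-1}$ vanish in $R_{g,r}$ for $r\neq0$.

In $R_{g,0}$ the space $\m^{g-1}=\gr^{g-1}R_{g,0}$ is one-dimensional. By \eqref{eq:zero}, the functional $f\mapsto[\theta^g]f/(1+e^{-\theta})$ vanishes on $\cI_{g-1}$. Its value on $\theta^{g-1}$ is $1/4$, and its value on $1$ is $\ii^{g-1}2^{-g-1}T_g/g!$. As $\gamma=\ii\theta$, we get $x^{g-1}=2^{1-g}T_g\gamma^{g-1}/g!$. Since $b\equiv16$ modulo $\m$, we conclude that
\[
(\beta^2-64)^{g-1}=8^{g-1}\,T_g\,\gamma^{g-1}/g!\qquad\text{in }R_g.
\]

The class $\sigma_i-\sigma_j$ is primitive and $\gamma^{g-2}\in J_{g-2}$, so $(\sigma_i-\sigma_j)\gamma^{g-2}=0$. This says that the $g$ products of $g-1$ distinct classes $\sigma_i$ are all equal. Hence $\gamma^{g-1}=(-2)^{g-1}g!\,\sigma_1\cdots\sigma_{g-1}$. The identity follows, the sign being irrelevant when $g$ is even. The last assertion is then \eqref{eq:thaddeus}.
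\end{proof}

\begin{lemma}\label{lem:power}
For $g\geqslant2$ we have $\big\langle\alpha^{g-1}(\beta-8)^2(\beta^2-64)^{g-2}\big\rangle=\pm2^{7g-8}$.
\end{lemma}

\begin{proof}
Call the element in brackets $z$, and let $z'=\alpha(\beta-8)\gamma^{g-2}$. Both vanish in $R_{g,0}$, where they lie in $\m^g$. Both vanish in $R_{g,r}$ for $|r|\geqslant2$, where they lie in $\m^{g-2}$.

In $R_{g,1}$ the space $\m^{g-2}$ is one-dimensional. By \eqref{eq:pade}, the functional $f\mapsto[\theta^g]e^{-\theta}f$ vanishes on $\cI_{g-2}$. Evaluating it on $1$ and on $\theta^{g-2}$ gives $(\beta+8)^{g-2}=(-1)^g\,2\gamma^{g-2}/g!$. So in this factor $g!\,z=2^{6g-1}\gamma^{g-2}$ and $z'=-2^6\gamma^{g-2}$. The automorphism $\iota$ multiplies both $z$ and $z'$ by $(-1)^{g-1}$, which takes care of $R_{g,-1}$. Thus
\[
g!\,z=-2^{6g-7}z'\qquad\text{in }R_g.
\]
Finally, $\alpha(\beta+8)+\gamma=\frac14(\zeta_3-\alpha\zeta_2)$ lies in $J_2$, and $\gamma^{g-2}J_2\subset J_g$. Hence $z'=-\gamma^{g-1}-16\alpha\gamma^{g-2}$. The second term has degree less than $6g-6$, so $\langle z'\rangle=\pm2^{g-1}g!$ by \eqref{eq:thaddeus}.
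\end{proof}

In characteristic two, the relation \eqref{eq:ss} receives no instanton corrections.

\begin{lemma}\label{lem:two}
In $\V_g\otimes\F_2$ we have $\alpha^{g-1}\neq0$ and $\alpha^g=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lattice}, the filtration of $\V_g\otimes\F_2$ has associated graded group $H^*(N^g;\F_2)$. So the first statement follows from \eqref{eq:ss}. We prove the second by induction on $g$. For $g=1$ it is the relation $\zeta_1=\alpha=0$.

Adding a trivial handle to a surface $\Sigma'$ of genus $g-1$ embeds $\Sigma\times D^2$ in $\Sigma'\times D^2$, as in \cite[\S 4]{munoz}. We may take the new handle to be the $i$th one. The complement induces a homomorphism $\V_g\to\V_{g-1}$ whose effect on monomials is to set $\psi_i=\psi_{i+g}=0$. Each $F_d$ is a direct summand, and $F_d\otimes\C$ is spanned by monomials. So this homomorphism preserves the filtrations, and on associated graded groups it induces restriction to $N_i$.

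Suppose that $\alpha^g\neq0$ in $\V_g\otimes\F_2$. Its leading term is a non-zero class in $H^d(N^g;\F_2)$ for some $d\in\{2g,2g-4,\ldots\}$, and $d\neq2g$ by \eqref{eq:ss}. By Lemma \ref{lem:stable}, this class has non-zero restriction to some $N_i$. Then $\alpha^g\neq0$ in $\V_{g-1}\otimes\F_2$, contrary to the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Suppose that $\operatorname{char}\F\neq2$. By Lemma \ref{lem:tangent} we have $n_g(\F)\leqslant g$, with equality exactly when $T_g\neq0$ in $\F$. If $T_g=0$ in $\F$, then $g\geqslant2$, and Lemma \ref{lem:power} shows that $(\beta^2-64)^{g-2}\neq0$. So $n_g(\F)=g-1$.

In characteristic two, \eqref{eq:mod8} gives $\beta^2-64=\alpha^4$. By Lemma \ref{lem:two} this element has nilpotency degree $\lceil g/4\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Consider a relation in $\alpha$ and $\beta$ that is homogeneous modulo $8$. If it holds in $\V_g\otimes\F$, then it holds in $I(\Sigma\times S^1;\F)_w$. By stretching along the boundary of a neighborhood of $\Sigma$ in $Y\times\mathbb{R}$, it then holds on $I(Y;\F)_w$; see \cite[\S 6]{froyshov} and \cite[\S 7]{km-sutures}. This gives the first statement. The second comes from the relation
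\[
(\beta^2-64)^{g-r}\prod_{s=0}^{r-1}(\alpha^4-256s^4)^g=0,
\]
which holds in every factor of $R_g$ by Lemma \ref{lem:graded}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The framed instanton homology of circle bundles}\label{sec:framed}

In this section we prove Theorem \ref{thm:framed}. Coefficients are in a field $\F$ of characteristic other than two. We name a bundle over a 3-manifold by a curve dual to its second Stiefel--Whitney class. We write $P_t(Y)\in\Z[t]/(t^4-1)$ for the Poincar\'e polynomial of $I^\#(Y)$, for the trivial bundle and the absolute grading. Inequalities between such polynomials are meant coefficientwise.

We use the following properties of $I^\#$ from \cite[\S 7]{scaduto}. Cobordisms with bundles induce maps, functorially up to sign. Reversing the orientation of a 3-manifold gives the dual space, and reading a cobordism backwards gives the transposed map. There is a K\"unneth isomorphism for connected sums, natural for split cobordisms. Loops act by anticommuting operators of degree $1\pmod 4$ that are compatible with cobordism maps; see also \cite[\S 7.3]{donaldson}.

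A compact connected oriented 4-manifold $X$ with connected boundary, equipped with a bundle, thus has a relative invariant
\[
\Phi_X:\Lambda^*H_1(X)\longrightarrow I^\#(\partial X)_w.
\]
For a boundary sum, $\Phi_{X\natural X'}=\Phi_X\otimes\Phi_{X'}$ up to the usual signs. If $X'\subset X$ has connected complement, then the restriction of $\Phi_X$ to classes from $X'$ factors through $\Phi_{X'}$. If $X$ is a boundary sum of copies of $S^1\times D^3$, then $\Phi_X$ is an isomorphism \cite[\S 7.8]{scaduto}, \cite[Thm. 7.16]{donaldson}.

\subsection{The exact triangle}

Let $K$ be a null-homologous knot with meridian $\nu$ in a closed 3-manifold $M$. Let $W_n:M\to M_n$ be the trace of $n$-surgery. For $\eps\in\Z/2$, give $W_n$ the bundle dual to $\eps$ times the cocore of the 2-handle. Then $W_n$ and its reflection induce maps
\[
G_n^\eps:I^\#(M)\to I^\#(M_n)_{\eps\nu},\qquad \overline G{}_n^\eps:I^\#(M_n)_{\eps\nu}\to I^\#(M).
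\]
Grade $I^\#(M_n)_{\eps\nu}$ so that the index formula gives $\overline G{}_n^\eps$ degree zero, and let $p_n^\eps$ be the resulting Poincar\'e polynomial. The following form of Floer's exact triangle is derived in the appendix.

\begin{lemma}\label{lem:triangle}
There is an exact triangle, whose maps have degrees $1$, $2$ and $0$ respectively,
\[
I^\#(M)\xrightarrow{\;G_n^\eps\;}I^\#(M_n)_{\eps\nu}\longrightarrow I^\#(M_{n+1})_{(\eps+1)\nu}\xrightarrow{\;\overline G{}_{n+1}^{\eps+1}\;}I^\#(M).
\]
Moreover $p_0^0=t^2P_t(M_0)$, $p_{-1}^1=t^3P_t(M_{-1})$, and $p_n^\eps=t^{2\eps}P_t(M_n)$ for odd $n>0$.
\end{lemma}

\noindent In particular,
\begin{gather}
P_t(M_{n+2})\leqslant P_t(M_n)+(1+t^2)P_t(M)\qquad(n>0\text{ odd}),\label{eq:up}\\
P_t(M_0)\leqslant t^3P_t(M)+t^2P_t(M_1),\qquad P_t(M_0)\leqslant t^3P_t(M_{-1})+t^2P_t(M).\label{eq:split}
\end{gather}

Let $\Sigma_0$ be $\Sigma$ with an open disk removed. The \emph{Borromean knot} is $K=\partial\Sigma_0\times\{0\}$ in
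\[
Z=\partial(\Sigma_0\times D^2)=\#^{2g}S^1\times S^2.
\]
The union $(\Sigma_0\times D^2)\cup W_n$ is the disk bundle over $\Sigma$ of Euler number $n$. We write $Y_n$ for its boundary. Thus $Y_0=\Sigma\times S^1$, and $\nu$ is a circle fiber of $Y_n$.

Use the relative invariant of $\Sigma_0\times D^2$ to identify $I^\#(Z)$ with $\Lambda^*H_1(\Sigma)$. The $i$th exterior power lies in grading $i$. Then $G_n^\eps$ is the relative invariant of the disk bundle, for the bundle with $w_2[\Sigma]=\eps$. Every class in $H^1(Z;\Z/2)$ extends over $\Sigma_0\times D^2$, so up to sign these identifications do not depend on the trivialization over $Z$.

Put $d_n^\eps=\dim I^\#(Y_n)_{\eps\nu}$ and $\rho_n^\eps=\operatorname{rank}G_n^\eps$. For odd $n$ the class of $\nu$ vanishes modulo two, so $d_n^0=d_n^1$. The pair $(Z,K)$ has an orientation-reversing symmetry, under which $\overline G{}_{n+1}^{\eps+1}$ becomes the transpose of $G_{-n-1}^{\eps+1}$. Exactness therefore gives
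\begin{gather}
d_{n+1}^{\eps+1}=d_n^\eps+4^g-2\rho_n^\eps,\label{eq:step}\\
\rho_n^\eps+\rho_{-n-1}^{\eps+1}=4^g.\label{eq:dual}
\end{gather}
We will bound $d_n^\eps$ from above for one large $n$, and $\rho_n^\eps$ from below for $n\leqslant0$. Comparison with \eqref{eq:cs} will show that all of these bounds are sharp.

\subsection{A large surgery}

\begin{lemma}\label{lem:large}
Let $q=4g+1$. Then $P_t(Y_q)\leqslant(1+t)^{2g}\big(\frac{q+1}{2}+\frac{q-1}{2}t^2\big)$. In particular $d_q^\eps\leqslant4^gq$.
\end{lemma}

\begin{proof}
Write $\ell_n=\frac{n+1}{2}+\frac{n-1}{2}t^2$. A lens space of odd order $n$ has $P_t=\ell_n$ by \cite[Cor. 1.2]{scaduto}. Surgery with coefficient $4j+1$ on the positive torus knot $T(2,2j+1)$ gives a lens space \cite{moser}. So \eqref{eq:up} shows that
\begin{equation}\label{eq:leaf}
P_t\big(S^3_q(T(2,2j+1))\big)\leqslant\ell_q\qquad(0\leqslant j\leqslant g).
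\end{equation}

Embed $\Sigma_0$ in $S^3$ as a linear plumbing of $2g$ unknotted and untwisted annuli, and let $c_i$ be a small circle around the $i$th band. Zero surgery on all the $c_i$ turns $(S^3,\partial\Sigma_0)$ into $(Z,K)$. All linking numbers among $\partial\Sigma_0,c_1,\ldots,c_{2g}$ vanish.

Changing the coefficient of $c_i$ from $0$ to $\infty$ or $\pm1$ has the effect of erasing $c_i$ and putting $e_i\in\{0,\pm1\}$ full twists in the $i$th band. We take $e_i=1$ to mean a positive Hopf band. When this has been done for all $i$, the boundary of the plumbing is the two-bridge knot with fraction $x_{2g}$, where
\[
x_0=\infty,\qquad x_i=2e_i-1/x_{i-1}.
\]

We treat $c_1,\ldots,c_{2g}$ in order. At each step we apply \eqref{eq:split}, with the two alternatives $e_i=0$ and $e_i=\pm1$. The sign may depend on the earlier choices. We choose it so that every $x_i$ has the form $\pm1+1/j$ with $0\leqslant j\leqslant i$ and $j\equiv i\pmod2$, where $1/0=\infty$.
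\begin{itemize}
\item If $x_{i-1}=1+1/j$ with $j\geqslant0$, then $e_i=0$ and $e_i=1$ give $x_i=\mp1+1/(j+1)$.
\item If $x_{i-1}=-1+1/j$ with $j\geqslant1$, then $e_i=0$ and $e_i=-1$ give $x_i=\pm1+1/(j-1)$.
\end{itemize}
At the end $j$ is even and at most $2g$. The fraction $(j+1)/j$ describes the positive torus knot $T(2,j+1)$. For $j\geqslant2$ the fraction $(j-1)/(-j)$ describes the same knot as $(j-1)/(j-2)$, namely the positive torus knot $T(2,j-1)$. So \eqref{eq:leaf} applies to each of the $4^g$ outcomes, and
\[
P_t(Y_q)\leqslant(t^2+t^3)^{2g}\ell_q=(1+t)^{2g}\ell_q.\qedhere
\]
\end{proof}

Summing \eqref{eq:step} over $0\leqslant n<q$ gives
\begin{equation}\label{eq:sum}
d_0^1=(d_q^0-4^gq)+2\sum_{n=0}^{q-1}\rho_n^{n+1}\;\leqslant\;2\sum_{n=0}^{q-1}\rho_n^{n+1}.
\end{equation}
By the universal coefficient theorem, $d_0^1$ is at least the number in \eqref{eq:cs}.

\subsection{The relative invariants of disk bundles}

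Let $\Lambda^i=\Lambda^iH^1(\Sigma)$, and let $\cD_{g,n}^\eps\subset\Lambda^*$ be the annihilator of $\ker G_n^\eps$. It has dimension $\rho_n^\eps$. Here we also allow $g=0$.

Since $\ker G_n^\eps$ is an ideal, $\cD_{g,n}^\eps$ is closed under contraction. Diffeomorphisms of $\Sigma_0$ that are the identity near the boundary act on all of the manifolds and bundles above, so $\cD_{g,n}^\eps$ is invariant under $\Sp(2g,\Z)$. In the boundary sum of two disk bundles, the connected sum of the zero sections has a neighborhood which is again a disk bundle. Hence a product of homogeneous elements satisfies
\begin{equation}\label{eq:product}
\xi\in\cD_{g,n}^\eps,\quad\xi'\in\cD_{g',n'}^{\eps'}\quad\Longrightarrow\quad\xi\xi'\in\cD_{g+g',\,n+n'}^{\eps+\eps'}.
\end{equation}

In genus zero $\rho_0^1=0$, because a non-trivial bundle over $S^2$ has no flat connection. By \eqref{eq:dual} we then have $1\in\cD_{0,-1}^0$. So \eqref{eq:product} and \eqref{eq:dual} give, in every genus,
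\begin{equation}\label{eq:mono}
\cD_{g,n}^\eps\subset\cD_{g,n-1}^\eps,\qquad \rho_0^0+\rho_0^1\leqslant4^g.
\end{equation}
Let $a_1,b_1,\ldots,a_g,b_g$ be a symplectic basis of $H^1(\Sigma)$.

\begin{lemma}\label{lem:low}
In genus one and two the following hold.
\begin{enumerate}
\item[(i)] $\cD_{1,0}^0=\Lambda^0\oplus\Lambda^1$ and $\cD_{1,0}^1=\Lambda^0$.
\item[(ii)] $\cD_{1,-2}^\eps=\Lambda^*$ for both values of $\eps$.
\item[(iii)] With $\omega_\pm=a_1b_1\pm a_2b_2$, we have $\omega_-\in\cD_{2,0}^0$ and $\omega_+\in\cD_{2,0}^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Embed $T^2\times D^2$ in $S^1\times D^3$ as a neighborhood of $S^1$ times an unknot. The relative invariant of $S^1\times D^3$ is injective, so $1$ and $a_1$ lie in $\cD_{1,0}^0$. By symmetry, so does $b_1$.

Next recall that $I^\#(Y)$ is defined from $Y\#T^3$, with a non-trivial bundle on $T^3$. The element $G_0^1(1)$ is the image of a generator of the instanton homology of $T^3$ under the cobordism $(T^3\times[0,1])\natural(T^2\times D^2)$. This cobordism embeds in $T^3\times[0,3]$, with $T^2$ going to a torus in $T^3\times\{2\}$ on which the bundle is non-trivial. So the identity map factors through it, and $G_0^1(1)\neq0$. The ideal $\ker G_0^1$ is thus proper, which means that $1\in\cD_{1,0}^1$. By \eqref{eq:mono}, neither space is any larger.

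(ii) By \cite[Thm. 1.3]{scaduto}, which holds in characteristic other than two, we have $d_0^1=2$ in genus one. Then $d_1^0=4$ by (i) and \eqref{eq:step}. The Euler characteristic of $I^\#(Y_1)$ is zero \cite[Cor. 1.4]{scaduto}, so its odd part has dimension two. The image of $\overline G{}_1^0$ is $\ker G_0^1$, which contains $H_1(T^2)$. Hence $\overline G{}_1^0$ maps the odd part of $I^\#(Y_1)$ isomorphically onto $H_1(T^2)$.

Identify the two bundles over $Y_1$ by means of the Seifert surface $\Sigma_0$. The element $G_1^\eps(1)$ has odd degree. Its image under $\overline G{}_1^0$ is fixed up to sign by the diffeomorphisms of $\Sigma_0$, and so by $SL(2,\Z)$. No non-zero vector of $H_1(T^2)$ has this property. Thus $G_1^\eps(1)=0$, and so $G_1^\eps=0$. Now apply \eqref{eq:dual}.

(iii) By (i) and \eqref{eq:product}, both $\cD_{2,0}^0$ and $\cD_{2,0}^1$ contain $\Lambda^{\leqslant1}$. The first also contains $a_1a_2$, $a_1b_2$, $b_1a_2$ and $b_1b_2$. By symplectic invariance it contains $(a_1+a_2)(b_1-b_2)$, and hence $\omega_-$. So $\rho_0^0\geqslant10$, and $\rho_0^1\leqslant6$ by \eqref{eq:mono}.

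By (i), (ii) and \eqref{eq:product} we have $\cD_{2,-2}^\eps\supset\Lambda^{\leqslant3}$ and $\cD_{2,-4}^\eps=\Lambda^*$. By \eqref{eq:mono} and \eqref{eq:dual}, it follows that $\rho_1^\eps,\rho_2^\eps\leqslant1$ and that $\rho_n^\eps=0$ for $n\geqslant3$. Now \eqref{eq:cs} and \eqref{eq:sum} give $16\leqslant2\rho_0^1+4$, so $\rho_0^1=6$.

Being closed under contraction, $\cD_{2,0}^1$ is then the sum of $\Lambda^{\leqslant1}$ and a line in $\Lambda^2$. This line is invariant under $\Sp(4,\Z)$. That group is generated by unipotent elements, so it fixes the line pointwise. Hence the line is spanned by $\omega_+$.
\end{proof}

These cases generate all the others. For a monomial $\xi\in\Lambda^*$, call the index $i$ \emph{full} if both $a_i$ and $b_i$ occur in $\xi$, and \emph{empty} if neither does. If there are $s$ full and $e$ empty indices, then $\deg\xi=g+s-e$.

\begin{lemma}\label{lem:high}
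Let $g\geqslant1$.
\begin{enumerate}
\item[(i)] $\cD_{g,0}^\eps$ is the sum of $\Lambda^{<g}$ and a subspace of $\Lambda^g$ of dimension $\frac12\big(\binom{2g}{g}+(-1)^\eps2^g\big)$. Thus $2\rho_0^\eps=4^g+(-1)^\eps2^g$.
\item[(ii)] For $l\geqslant1$ we have $\cD_{g,-2l-1}^\eps\supset\cD_{g,-2l}^\eps\supset\Lambda^{\leqslant g+l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a monomial $\xi$, match as many full indices as possible with empty ones. On the genus two surface belonging to a matched pair, the factor of $\xi$ is $\frac12(\omega_++\omega_-)$. Expand the product of these factors, and apply Lemma \ref{lem:low} and \eqref{eq:product} to each term.

If $s<e$, there is an unmatched empty index. Its factor $1$ lies in both $\cD_{1,0}^0$ and $\cD_{1,0}^1$. So every term lies in $\cD_{g,0}^\eps$ for both values of $\eps$, and hence so does $\xi$.

If $s=e$, let $\xi^*$ be the monomial obtained by exchanging the full and empty indices. This is a version of the star operator that appears in \cite{jm}. The factor of $\xi^*$ on each pair is $\frac12(\omega_+-\omega_-)$. The terms of $\xi$ in which the number of factors $\omega_+$ has parity $\eps$ lie in $\cD_{g,0}^\eps$, and they add up to $\frac12(\xi+(-1)^{s+\eps}\xi^*)$. Exactly $2^g$ monomials of degree $g$ satisfy $\xi^*=\xi$, namely those with $s=0$. So these elements span a subspace of the dimension stated in (i). The two resulting lower bounds for $\rho_0^0$ and $\rho_0^1$ add up to $4^g$. By \eqref{eq:mono} both are equalities, which proves (i).

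If $s>e$, apply Lemma \ref{lem:low}(ii) to each unmatched full index. This shows that $\xi\in\cD_{g,-2(s-e)}^\eps$ for both values of $\eps$. Together with \eqref{eq:mono} and closure under contraction, this proves (ii).
\end{proof}

\subsection{The betti numbers}

For $n\geqslant1$ put $r_n=\sum_{i<g-\lceil n/2\rceil}\binom{2g}{i}$. This is zero for $n\geqslant2g-1$.

\begin{prop}\label{prop:ranks}
Over any field of characteristic other than two,
\[
d_0^\eps=2(g+1)\binom{2g}{g}-4^g+(-1)^\eps2^g,\qquad d_n^\eps=4^g|n|+2\sum_{k\geqslant|n|}r_k\quad(n\neq0).
\]
Equality holds in Lemma \ref{lem:large} and in Lemma \ref{lem:high}(ii).
\end{prop}

\begin{proof}
Lemma \ref{lem:high}(ii) and \eqref{eq:dual} give $\rho_n^\eps\leqslant r_n$ for $n\geqslant1$. From the identity $\sum_{i<g}(g-i)\binom{2g}{i}=\frac g2\binom{2g}{g}$ we get
\[
2\sum_{n\geqslant1}r_n=4\sum_{i<g}(g-1-i)\binom{2g}{i}=2(g+1)\binom{2g}{g}-2\cdot4^g.
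\]
Adding $2\rho_0^1=4^g-2^g$, we find that the right side of \eqref{eq:sum} is at most the number in \eqref{eq:cs}. The left side is at least that number. Hence $d_q^0=4^gq$, and $\rho_n^{n+1}=r_n$ for all $n\geqslant1$.

Since $d_1^0=d_1^1$ and $d_q^0=d_q^1$, equation \eqref{eq:step} shows that the sums of $\rho_n^n$ and of $\rho_n^{n+1}$ over $1\leqslant n<q$ agree. So $\rho_n^n=r_n$ as well. This proves the last statement. The formulas for $n\geqslant0$ now follow from \eqref{eq:step}, and those for $n<0$ from $Y_{-n}=-Y_n$.
\end{proof}

\noindent For $n\neq0$, $\eps=0$ and complex coefficients, this recovers the formula of Li and Ye \cite[Thm. 1.1]{ly}. The remaining bundles are simpler.

\begin{prop}\label{prop:other}
Let $\lambda\subset Y_n$ be a curve with non-zero image in $H_1(\Sigma;\Z/2)$. Over any field of characteristic other than two, $\dim I^\#(Y_n)_\lambda=2^{2g-1}$.
\end{prop}

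\begin{proof}
Regard $\lambda$ as a curve in $Z\setminus K$. Both $\lambda$ and $\lambda+\nu$ meet some embedded 2-sphere in $Z$ an odd number of times, so $I^\#(Z)$ vanishes for these bundles. By Floer's exact triangle we may therefore assume that $n=0$. After a diffeomorphism of $\Sigma\times S^1$, we may take $\lambda$ to be a non-separating curve in $\Sigma\times\{\mathrm{pt}\}$. It meets a torus once, so $u^2=64$ by Corollary \ref{cor:general}. By \cite[Thm. 1.3]{scaduto} it remains to show that $\dim I(\Sigma\times S^1)_\lambda=2^{2g-1}$.

A flat connection is given by elements $A_i,B_i,C\in SU(2)$ with $\prod[A_i,B_i]=1$, where $C$ anticommutes with $B_1$ and commutes with the other elements. Use conjugation to fix $C$ and $B_1$. The other elements lie in the circle through $C$, and the relation reads $A_1^2=1$. So the critical set consists of two tori of dimension $2g-2$.

This set is Morse--Bott. Indeed, the adjoint local system is the sum of a rank two part, on which the central circle acts by $-1$, and a non-trivial rank one system pulled back from $\Sigma$. The first is acyclic, and the second has first cohomology of dimension $2g-2$. Hence there is a Floer complex over $\Z$ with $2^{2g-1}$ generators.

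Over $\C$, its homology consists of two copies of the instanton knot homology of the Borromean knot of genus $g-1$ \cite[\S 7.6]{km-sutures}. That space has dimension $4^{g-1}$ \cite{ly}. So the differential vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:framed}]
Propositions \ref{prop:ranks} and \ref{prop:other} cover every bundle over every $Y_n$, and the dimensions that they give do not depend on $\F$. So there is no odd torsion. The rank for the trivial bundle over $Y_0$ is $d_0^0$.

It remains to find the gradings. Let $L=(1+t)^{2g}$, and let $Q_n^\eps$ be the Poincar\'e polynomial of $\cD_{g,n}^\eps$. Lemma \ref{lem:triangle} gives
\[
p_n^\eps=tQ_n^\eps+t^2\big(p_{n+1}^{\eps+1}-L+Q_n^\eps\big).
\]
The duality behind \eqref{eq:dual} shows that $Q_n^\eps$ is determined by $Q_{-n-1}^{\eps+1}$, by a rule independent of $n$ and $\eps$. Equality holds in Lemma \ref{lem:high}(ii), so $Q_{2l-1}^\eps=Q_{2l}^{\eps+1}$ for $l\geqslant1$.

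From now on we evaluate at $t=\ii$. The recursion becomes
\[
p_n^\eps=L-p_{n+1}^{\eps+1}+(\ii-1)Q_n^\eps,\qquad L=(2\ii)^g.
\]
Applying it twice gives $p_{2l-1}^1=p_{2l+1}^1$ for $l\geqslant1$. Since equality holds in Lemma \ref{lem:large}, we obtain $p_1^1=p_q^1=-L$. By Lemma \ref{lem:high}(i),
\[
Q_0^0=\sum_{j<g}\binom{2g}{j}\ii^j+\frac12\left(\binom{2g}{g}+2^g\right)\ii^g=\ii^g\,(2^g-\ii\tau_g).
\]
Therefore
\[
P_{\ii}(Y_0)=-p_0^0=-2L+(1-\ii)Q_0^0=-\ii^g(1+\ii)(2^g+\tau_g).
\]
In other words, $b_{g+2}-b_g=b_{g+3}-b_{g+1}=2^g+\tau_g$. The Euler characteristic is zero \cite[Cor. 1.4]{scaduto}, so $b_g+b_{g+2}=b_{g+1}+b_{g+3}=d_0^0/2$. These equations give the stated betti numbers.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix: bundles and gradings in the exact triangle}

Here we derive Lemma \ref{lem:triangle} from \cite{scaduto}. For any curve $\lambda\subset M\setminus K$, Floer's theorem \cite[Thm. 2.1, \S 7.5]{scaduto} gives an exact triangle
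\[
I^\#(M)_\lambda\longrightarrow I^\#(M_n)_{\lambda+\nu}\longrightarrow I^\#(M_{n+1})_\lambda\longrightarrow I^\#(M)_\lambda.
\]
The maps are induced by the 2-handle cobordisms with certain bundles, and their degrees add up to $-1$ modulo $4$. Take $\lambda=(\eps+1)\nu$, which bounds in $M$. The first cobordism is $W_n$, and the third is the reflection of $W_{n+1}$.

A bundle over $W_k$ that is trivial over $M$ is determined by the value of $w_2$ on a capped Seifert surface. For even $k$ this value can be read off from the restriction to $M_k$, since $\nu$ is non-zero in $H_1(M_k;\Z/2)$. One of $n$ and $n+1$ is even, so one of the two bundles is as claimed. The composite of the third cobordism with the first contains a sphere of square $-1$, which represents the difference of the two capped surfaces. The bundle is non-trivial on this sphere \cite[\S 3]{scaduto}. So the two values of $w_2$ are opposite, and the other bundle is also as claimed. The choice of identifications over the ends does not affect ranks or $\Z/4$-gradings.

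Let $X:M\to M'$ be a cobordism whose bundle is dual to a closed surface $S$. By \cite[Prop. 7.1]{scaduto}, the degree of the induced map in the absolute gradings is
\[
-\tfrac32\big(\chi(X)+\sigma(X)\big)+\tfrac12\big(b_1(M')-b_1(M)\big)+2\,S\cdot S\pmod4.
\]
The double of $W_n$ has $\chi=2$ and $\sigma=0$, and the doubled cocore has square zero. So $\overline G{}_n^\eps G_n^\eps$ has degree $1$. With our normalization the first and third maps of the triangle thus have degrees $1$ and $0$, which leaves degree $2$ for the second.

Finally, in the absolute gradings the same formula gives $\overline G{}_0^0$ degree $2$ and $\overline G{}_{-1}^1$ degree $3$. For odd $n>0$ it gives $\overline G{}_n^\eps$ degree $2\eps$. These are the shifts stated in the lemma.

\end{document}
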